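# Markovian projection for fractional SDEs with Hurst index $H>1/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y_t=Y_0+\int_0^t\beta_s\,ds+B_t$, where $B$ is a $d$-dimensional fractional Brownian motion with Hurst index $H>1/2$. The drift $\beta$ is adapted and Hölder continuous of order greater than $2H-1$ in $L^q(\Omega)$, for some $q>2$. We prove that there is a Borel function $b$ such that $dX_t=b(t,X_t)\,dt+dB_t$ has a weak solution with the same one-dimensional marginals as $Y$. This is a fractional version of Gyöngy's mimicking theorem for additive noise. It is deduced from a fractional version of Carlen's theorem on diffusions with prescribed marginals.

*Keywords:* Fisher information; fractional Brownian motion; Markovian projection; mimicking theorem; stochastic differential equation

## 1. Introduction

We study the one-dimensional marginals of the $\mathbb R^d$-valued process
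$$Y_t=Y_0+\int_0^t\beta_s\,ds+B_t,\qquad t\in[0,T],\tag{1}$$
where $B$ is a fractional Brownian motion with Hurst index $H\in(1/2,1)$ and $\beta$ is adapted. We ask whether they are also the marginals of a weak solution to an equation
$$X_t=X_0+\int_0^t b(s,X_s)\,ds+B_t,\qquad t\in[0,T],\tag{2}$$
whose drift depends on the present state only.

For standard Brownian motion the answer is yes, by the theorem of Gyöngy [11] and its extension by Brunick and Shreve [3]. One takes
$$b(t,x)=\mathrm E[\beta_t\,|\,Y_t=x],\tag{3}$$
and $X$ is called the Markovian projection of $Y$. For fractional noise, the closest result is the mimicking theorem of Hu, Ramanan and Salkeld [12]. Under a Cameron–Martin condition on $\int_0^\cdot\beta_s\,ds$, they reproduce the law of the whole path, by an equation whose drift depends on the whole past. To our knowledge, the existence of a drift of the form $b(t,x)$ has remained open for every $H\ne1/2$.

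Formula (3) is wrong when $H>1/2$, even in the simplest case. Let $d=1$ and $Y_t=t\zeta+B_t$, with $\zeta\sim\mathcal N(0,1)$ independent of $B$. The variance of $Y_t$ is $w(t)=t^2+t^{2H}$, and (3) gives $b(t,x)=k(t)x$ with $k(t)=t/w(t)$. The variance $\bar w$ of the corresponding solution of (2) satisfies
$$\bar w'(t)=2k(t)\bar w(t)+2H(2H-1)\int_0^t(t-s)^{2H-2}e^{\int_s^tk}\,ds>2k(t)\bar w(t)+2Ht^{2H-1}.$$
Since $w'=2kw+2Ht^{2H-1}$, we get $\bar w(t)>w(t)$ for all $t>0$.

The reason is that the marginals of $X$ move, formally, with velocity $b(t,x)+\mathrm E[\dot B_t|X_t=x]$. In the Brownian case the second term is determined by the law of $X_t$. In the fractional case it depends on all the earlier values of $b$. Finding $b$ is therefore a nonlinear inverse problem, and there is no closed Fokker–Planck equation to help.

We solve this problem under the following assumption.

**(A)** The variables $Y_0$ and $\beta_0$ are $\mathscr F_0$-measurable and square integrable, $\beta$ is progressively measurable, and there are $q>2$, $\gamma>2H-1$ and $L>0$ such that
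$$\|\beta_t-\beta_s\|_q\le L|t-s|^\gamma,\qquad s,t\in[0,T].$$

Our main result, point (1) of Theorem 2, says that under (A) there exist $b$ and a weak solution of (2) with the marginals of $Y$. The dimension, the horizon and the size of $\beta$ are arbitrary, and $Y_0$ may be deterministic. For instance, $Y$ may be any group of coordinates of a larger equation with additive fractional noise, a square-integrable initial value and a bounded drift that is Hölder continuous of order greater than $2-1/H$.

Point (2) of Theorem 2 is more general. It realizes through (2) every curve of probability measures with finite kinetic energy and finite time-integrated Fisher information. For Brownian noise, this is the theorem of Carlen [4].

The proof rests on controlling the increments of $B$ conditioned on the present state. For scalar equations with smooth coefficients, Darses and Nourdin [6] proved that an increment over a time $h$ is of order $h$ when conditioned on the present, and of order $h^H$ when conditioned on the past. We need the first bound in two settings without smoothness.

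For $Y$, we freeze the drift on short intervals, as in [7, 9, 16], and telescope over dyadic scales, as in stochastic sewing [14]. For $X$, the bound must hold before anything is known about $b$. Superpositions of Ornstein–Uhlenbeck processes have been used to represent fractional noise since Carmona and Coutin [5]. We use one in the logarithmic time of Lamperti [13], where it has a spectral gap, and we follow the mutual information between the state and these processes. The drift cannot create such information, and its dissipation controls $\mathrm E[\dot B_t|X_t]$. In the Brownian case, the link between entropy and conditional velocities is due to Föllmer [8].

Section 2 collects notation and standard facts. Section 3 contains the estimates on the marginals of $Y$. The mimicking process is constructed in Section 4.

## 2. Preliminaries

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $g_u$ for the centered Gaussian density on $\mathbb R^d$ with covariance $u\,\mathrm{Id}$. The letters $c,C$ denote positive constants that may change from line to line.

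As usual (see [15], Chapter 5), $B$ is an $(\mathscr F_t)$-fractional Brownian motion if
$$B_t=\int_0^tK(t,s)\,dW_s,\qquad K(t,s)=c_Hs^{1/2-H}\int_s^t(u-s)^{H-3/2}u^{H-1/2}\,du,\tag{4}$$
where $W$ is a $d$-dimensional $(\mathscr F_t)$-Brownian motion. The constant $c_H$ is such that each coordinate of $B_t-B_s$ has variance $|t-s|^{2H}$. Since $K(t,s)\ge c(t-s)^{H-1/2}$, we have
$$c(t-s)^{2H}\le\int_s^tK(t,u)^2\,du\le(t-s)^{2H}.\tag{5}$$
The noise in (1) is understood in this sense. A weak solution of (2) is a continuous adapted process satisfying (2), on some filtered space carrying such a $B$.

The Fisher information of a probability measure $\mu$ with density $p$ is $J(\mu)=\int|\nabla\log p|^2d\mu$, and it is $+\infty$ when this expression is not defined. We also write $J(Z)$ if $Z$ has law $\mu$. The functional $J$ is weakly lower semicontinuous and decreases under convolution. If $Z=V+\sigma N$, with $N$ standard Gaussian and independent of $V$, then
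$$\mathrm E[N|Z]=-\sigma\nabla\log p(Z),\qquad\|\mathrm E[N|Z]\|_2=\sigma J(Z)^{1/2}.\tag{6}$$
For $\zeta\in L^2$ we have
$$\|\mathrm E[\zeta|Z]\|_2^2=\sup_{f\in C_c}\mathrm E\big[2\zeta\cdot f(Z)-|f(Z)|^2\big].$$
This quantity is therefore lower semicontinuous for the convergence of $Z$ in probability.

We denote by $\mathrm{Ent}(Z)=-\int p\log p$ the differential entropy, by $\mathrm{KL}$ the relative entropy, by $I(Z;U)$ the mutual information and by $\mathcal W_2$ the Wasserstein distance. Besides the data processing inequality and the convexity of $\mathrm{KL}$, we use four classical facts.

**(F1)** ([1], Theorem 8.3.1.) Let $(\mu_t)$ be a weakly continuous curve of probability measures with finite second moments. If $\partial_t\mu+\operatorname{div}(v\mu)=0$ in the sense of distributions, then $\mathcal W_2(\mu_s,\mu_t)\le\int_s^t\|v_u\|_{L^2(\mu_u)}\,du$.

**(F2)** (Brenier [2].) If $\mu,\nu$ have finite second moments and $\mu$ has a density, then $\mathcal W_2(\mu,\nu)$ is attained by a map.

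**(F3)** (De Bruijn's identity; see [17] for the matrix form.) Let $\Theta$ be square integrable. Let $G_t$ be an independent centered Gaussian vector whose covariance $C_t$ is positive definite and $C^1$ in $t$. Then
$$\frac d{dt}\mathrm{Ent}(\Theta+G_t)=\frac12\operatorname{tr}(C_t'\,\mathbf J_t),$$
where $\mathbf J_t$ is the Fisher information matrix of $\Theta+G_t$. Moreover, $\mathrm{Ent}(\Theta+G_t)\ge\mathrm{Ent}(\Theta)$.

**(F4)** (Gross [10].) If $\nu$ has a smooth positive density $f$ with respect to the standard Gaussian law $\mathcal N$, then $\mathrm{KL}(\nu|\mathcal N)\le\frac12\int|\nabla\log f|^2d\nu$.

## 3. Study of the marginals of $Y$

In this section, $Y$ is given by (1) and $\mu_t$ is the law of $Y_t$.

**Theorem 1.** *Assume (A). There is a constant $C$ such that, for $0<h\le t\le T$,*
$$J(\mu_t)\le Ct^{-2H}\tag{7}$$
*and, if $t+h\le T$,*
$$\big\|\mathrm E[Y_{t+h}-Y_t\,|\,Y_t]\big\|_2\le Cht^{H-1}.\tag{8}$$
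*Moreover, $\partial_t\mu+\operatorname{div}(v\mu)=0$ on $(0,T)\times\mathbb R^d$ for some $v\in L^2(\mu_t(dx)\,dt)$.*

Define $q'$ by $1/q+1/q'=1/2$. Both estimates follow from the next lemma.

**Lemma 1.** *Let $N$ be a standard Gaussian vector independent of $(\zeta,V_0,V_1)$, and let $\sigma>0$. Then*
$$\Big|\,\|\mathrm E[\zeta|V_1+\sigma N]\|_2-\|\mathrm E[\zeta|V_0+\sigma N]\|_2\Big|\le C_q\,\sigma^{-1}\|\zeta\|_{q'}\|V_1-V_0\|_q .$$

**Proof.** Put $\Delta=V_1-V_0$, $V_\theta=V_0+\theta\Delta$ and $Z_\theta=V_\theta+\sigma N$. Set
$$p_\theta(x)=\mathrm E[g_{\sigma^2}(x-V_\theta)],\qquad m_\theta(x)=\mathrm E[\zeta g_{\sigma^2}(x-V_\theta)].$$
Then $\|\mathrm E[\zeta|Z_\theta]\|_2$ is the norm of $m_\theta/\sqrt{p_\theta}$ in $L^2(dx)$. Differentiating under the expectation, we find
$$\partial_\theta\frac{m_\theta}{\sqrt{p_\theta}}=\frac{\sqrt{p_\theta}}{\sigma}\Big(\mathrm E[(\Delta\cdot N)\zeta\,|\,Z_\theta=x]-\tfrac12\mathrm E[\zeta\,|\,Z_\theta=x]\,\mathrm E[\Delta\cdot N\,|\,Z_\theta=x]\Big).$$
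By the inequalities of Jensen and Hölder, the $L^2(dx)$ norm of the right-hand side is at most $\frac32\sigma^{-1}\|\zeta\|_{q'}\|\Delta\cdot N\|_q$. It remains to integrate over $\theta\in[0,1]$. □

**Proof of Theorem 1.** Fix $t>0$. For $k\ge0$, put $r_k=2^{-k}t$, $s_k=t-r_k$ and
$$Y^k=Y_{s_k}+r_k\beta_{s_k}+B_t-B_{s_k},\qquad G_k=\int_{s_k}^tK(t,u)\,dW_u .$$
Then $Y^k\to Y_t$ in $L^2$, and $Y^k-G_k$ is $\mathscr F_{s_k}$-measurable. The vector $G_k$ is independent of $\mathscr F_{s_k}$. Its covariance is $\varsigma_k^2\,\mathrm{Id}$, where $cr_k^H\le\varsigma_k\le r_k^H$ by (5). Furthermore,
$$Y^{k+1}-Y^k=\int_{s_k}^{s_{k+1}}(\beta_u-\beta_{s_k})\,du+r_{k+1}(\beta_{s_{k+1}}-\beta_{s_k}),\qquad\|Y^{k+1}-Y^k\|_q\le Lr_k^{1+\gamma}.$$
In particular, both $Y^k$ and $Y^{k+1}$ are the sum of $G_{k+1}$ and an $\mathscr F_{s_{k+1}}$-measurable vector.

(i) *Proof of* (7). Only laws matter here, so we may write $G_{k+1}=\sigma(N+N')$, with $\sigma=\varsigma_{k+1}/\sqrt2$ and $N,N'$ independent standard Gaussian vectors, independent of $\mathscr F_{s_{k+1}}$. Lemma 1 with $\zeta=N'$, together with (6), gives
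$$|J(Y^{k+1})^{1/2}-J(Y^k)^{1/2}|\le C\sigma^{-2}r_k^{1+\gamma}\le Cr_k^{1+\gamma-2H}.$$
The last exponent is positive, and $J(Y^0)\le dt^{-2H}$ by (6). Hence
$$\sup_kJ(Y^k)^{1/2}\le Ct^{-H},\tag{9}$$
and (7) follows by lower semicontinuity.

(ii) *Proof of* (8). The drift contributes $O(h)$. For the noise, we write
$$\mathrm E[B_{t+h}-B_t|\mathscr F_t]=\sum_{k\ge0}\zeta_k,\qquad\zeta_k=\int_{s_k}^{s_{k+1}}\big(K(t+h,u)-K(t,u)\big)\,dW_u .$$
By (4), the integrand lies between $0$ and $c_Hh(2t/u)^{H-1/2}r_{k+1}^{H-3/2}$. As $\zeta_k$ is Gaussian, this gives $\|\zeta_k\|_{q'}\le Chr_k^{H-1}$.

By Gaussian regression, $\mathrm E[\zeta_k|\mathscr F_{s_k},G_k]=\varrho_kG_k$ for a real number $\varrho_k$ with $|\varrho_k|\varsigma_k\le\|\zeta_k\|_2$. From (6) and (9) we obtain
$$\|\mathrm E[\zeta_k|Y^k]\|_2=|\varrho_k|\varsigma_k^2J(Y^k)^{1/2}\le Chr_k^{2H-1}t^{-H}.$$
For $l\ge k$, the vector $\zeta_k$ is $\mathscr F_{s_{l+1}}$-measurable. Lemma 1, applied with $\sigma N=G_{l+1}$, then yields
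$$\|\mathrm E[\zeta_k|Y^{l+1}]\|_2\le\|\mathrm E[\zeta_k|Y^l]\|_2+Chr_k^{H-1}r_l^{1+\gamma-H}.$$
Summing over $l\ge k$ and using lower semicontinuity, we get
$$\|\mathrm E[\zeta_k|Y_t]\|_2\le Ch\big(r_k^{2H-1}t^{-H}+r_k^\gamma\big).$$
The sum over $k$ is at most $Cht^{H-1}$, which proves (8).

(iii) *The continuity equation.* Let $\varphi\in C_c^\infty((0,T)\times\mathbb R^d)$. As $h\to0$,
$$\frac1h\int\mathrm E[\varphi(t,Y_{t+h})-\varphi(t,Y_t)]\,dt\longrightarrow-\iint\partial_t\varphi\,d\mu_t\,dt .$$
By Taylor's formula and (8), the absolute value of the left-hand side is at most
$$C\int_0^Tt^{H-1}\|\nabla\varphi(t,\cdot)\|_{L^2(\mu_t)}\,dt+O(h^{2H-1}).$$
Since $t^{H-1}\in L^2(0,T)$, we obtain $|\iint\partial_t\varphi\,d\mu_t\,dt|\le C\|\nabla\varphi\|_{L^2(\mu_tdt)}$. The Riesz representation theorem provides $v$. □

## 4. Construction of the mimicking process

Set
$$\alpha=\min(2H-1,\,1-H),\qquad\kappa=H(2H-1)\int_0^1x^{-H}(1-x)^{2H-2}\,dx<\infty .$$

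**Theorem 2.** *Let $H\in(1/2,1)$, $d\ge1$ and $T>0$.*

1. *Let $Y$ be given by (1), and assume (A). There exist a Borel function $b:[0,T]\times\mathbb R^d\to\mathbb R^d$ and a weak solution $X$ of (2) such that $\mathrm E\int_0^T|b(t,X_t)|^2dt<\infty$ and*
$$\mathrm{Law}(X_t)=\mathrm{Law}(Y_t)\quad\text{for every }t\in[0,T].$$

2. *Let $(\mu_t)_{t\in[0,T]}$ be a weakly continuous curve of probability measures with finite second moments. Assume that $\partial_t\mu+\operatorname{div}(v\mu)=0$ and that*
$$\mathcal A=\int_0^T\!\!\int|v_t|^2d\mu_t\,dt<\infty,\qquad\mathcal J=\int_0^Tt^{2H-1+\alpha}J(\mu_t)\,dt<\infty .$$
*There exist a Borel function $b$ and a weak solution $X$ of (2) such that $X_t$ has law $\mu_t$ for every $t$, and*
$$\mathrm E\int_0^T|b(t,X_t)|^2dt\le\mathcal E:=2\mathcal A+32\kappa^2T^{2H-1-\alpha}\mathcal J .$$

**Remark.** As in [3, 11], uniqueness in law for (2) is not asserted. We also leave open the case $H<1/2$ and the case of a drift $\beta$ that is only bounded.

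The proof of point (2) occupies Sections 4.1–4.3. We build a discrete scheme that alternates a noise step with a transport step restoring the marginal. We bound the cost of the transport steps, and then show that the limiting drift is a function of the present state.

### 4.1. An entropy estimate for the noise

Define positive numbers $\sigma_m$ and $\lambda_m$, $m\ge0$, by
$$\sum_{m\ge0}\sigma_m^2x^m=H(2H-1)(1-x)^{2H-2},\qquad\lambda_m=m+1-H .$$
Multiplying by $x^{-H}$ and integrating over $(0,1)$ shows that $\sum_m\sigma_m^2/\lambda_m=\kappa$.

Fix $M\ge1$ and an initial time $t_0>0$. Let $U=(U^0,\dots,U^{M-1})$ solve
$$dU^m_t=-\frac{\lambda_m}{t}U_t^m\,dt+\sqrt{\frac{2\lambda_m}t}\,d\widetilde W^m_t,\qquad t\ge t_0,$$
where the $\widetilde W^m$ are independent $d$-dimensional Brownian motions and $U_{t_0}$ is an independent standard Gaussian vector. Then $U_t$ is standard Gaussian for every $t$. Put
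$$\xi_t=t^{H-1}\sum_{m<M}\sigma_mU^m_t .$$
The coordinates of $\xi$ are independent. For $s<t$, each of them has covariance
$$(st)^{H-1}\sum_{m<M}\sigma_m^2(s/t)^{\lambda_m}=t^{2H-2}\sum_{m<M}\sigma_m^2(s/t)^m .$$
As $M\to\infty$, this increases to $H(2H-1)(t-s)^{2H-2}$. Hence the covariances of the increments of $\int\xi$ increase to those of $B$. In particular,
$$\mathrm E\Big|\int_s^t\xi_u\,du\Big|^2\le d(t-s)^{2H}.\tag{10}$$

**Lemma 2.** *Let $s\ge t_0$, and let $Z$ be a square-integrable vector in $\mathbb R^d$. Assume that $(Z,U_s)$ has finite entropy and is independent of the increments of the $\widetilde W^m$ after time $s$. Put $Z_t=Z+\int_s^t\xi_u\,du$. There is a continuous function $D\ge0$ on $(s,\infty)$ such that, for $t>s$,*
$$\frac d{dt}\mathrm{Ent}(Z_t,U_t)=\frac{D(t)}t,\qquad\liminf_{t\downarrow s}\mathrm{Ent}(Z_t,U_t)\ge\mathrm{Ent}(Z,U_s),\tag{11}$$
$$\|\mathrm E[\xi_t|Z_t]\|_2^2\le\kappa t^{2H-2}D(t),\qquad I(Z_t;U_t)\le\frac{D(t)}{2(1-H)}.\tag{12}$$

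**Proof.** The pair $\Theta_t=(Z_t,U_t)$ solves a linear equation. Therefore $\Theta_t=P_t(\Theta_s+G_t)$, where $P_t$ is the fundamental matrix and $G_t$ is a Gaussian vector independent of $\Theta_s$. We have $\frac d{dt}\log\det P_t=-\frac dt\sum_{m<M}\lambda_m$.

The covariance of $G_t$ is positive definite for $t>s$. Indeed, the integrand of $a\cdot Z_t+\sum_mc_m\cdot U^m_t$ against $d\widetilde W_u^m$ is
$$\sqrt{2\lambda_m/u}\,\Big(c_m(u/t)^{\lambda_m}+a\,\sigma_m\int_u^ty^{H-1}(u/y)^{\lambda_m}dy\Big).$$
If it vanishes on $[s,t]$, then $c_m=0$ (take $u=t$), and hence $a=0$.

Thus $\Theta_t$ has a smooth positive density $F_t$ with finite Fisher information. Let $\nabla_m$ be the gradient in the variable $u^m$, and set
$$S_m=\nabla_m\log F_t(\Theta_t)+U^m_t,\qquad D(t)=\sum_{m<M}\lambda_m\mathrm E|S_m|^2 .$$
Integration by parts gives $\mathrm E[U_t^m\cdot\nabla_m\log F_t(\Theta_t)]=-d$. By (F3),
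$$t\,\frac d{dt}\mathrm{Ent}(\Theta_t)=\sum_{m<M}\lambda_m\big(\mathrm E|\nabla_m\log F_t(\Theta_t)|^2-d\big)=D(t).$$
Also $\mathrm{Ent}(\Theta_t)\ge\mathrm{Ent}(\Theta_s)+\log\det P_t$, and $P_s=\mathrm{Id}$. This proves (11).

Since $\mathrm E[\nabla_m\log F_t(\Theta_t)|Z_t]=0$, we have $\mathrm E[U^m_t|Z_t]=\mathrm E[S_m|Z_t]$. The Cauchy–Schwarz inequality then gives
$$\|\mathrm E[\xi_t|Z_t]\|_2\le t^{H-1}\sum_{m<M}\sigma_m\|S_m\|_2\le t^{H-1}\sqrt{\kappa D(t)}.$$
Finally, $(S_m)_{m<M}$ is the logarithmic gradient of the conditional density of $U_t$ given $Z_t$, with respect to the standard Gaussian law. By (F4),
$$I(Z_t;U_t)\le\frac12\sum_{m<M}\mathrm E|S_m|^2\le\frac{D(t)}{2\lambda_0}.\qquad\square$$

### 4.2. A discrete scheme

Let $(\mu_t)$ be as in point (2) of Theorem 2. For small $h>0$, put
$$\delta=h^{H/4},\qquad\varepsilon^2=h^{H+1/2},\qquad\eta=\frac{d\,h^{2H}}{2\varepsilon^2}.$$
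Because $H>1/2$, both $\eta$ and $\varepsilon^2/h$ tend to $0$ with $h$.

We use the grid $t_j=(j+\vartheta)h$, where $\vartheta\in[1,2)$, and we define $n$ by $t_n\le T<t_{n+1}$. By averaging over $\vartheta$, we can choose it so that
$$h\sum_{j=0}^nt_j^{2H-1+\alpha}J(\mu_{t_j})\le\mathcal J.\tag{13}$$

Let $\chi$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$, and let $\chi_\delta=\delta^{-d}\chi(\cdot/\delta)$. Set
$$\nu_j^-=\mu_{t_j}*\chi_\delta*g_{j\varepsilon^2},\qquad\nu_j=\nu_j^-*g_{\varepsilon^2},$$
with the convention that $g_0$ is the Dirac mass at $0$. Let $V_j$ be minus the logarithm of the density of $\nu_j$. Since $|\nabla\chi|+|\nabla^2\chi|\le C\chi$, we have
$$|\nabla V_j|\le C\delta^{-1},\qquad|\nabla^2V_j|\le C\delta^{-2}.\tag{14}$$

Let $(\Delta_0,\dots,\Delta_{n-1})$ have the same law as $\big(\int_{t_j}^{t_{j+1}}\xi_t\,dt\big)_{j<n}$. Let $Z_0^-$ have law $\nu_0^-$, and let $N_0,\dots,N_n$ be standard Gaussian vectors. We take $(\Delta_j)_{j<n},Z_0^-,N_0,\dots,N_n$ independent. Define recursively
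$$Z_j=Z_j^-+\varepsilon N_j,\qquad\widetilde Z_j=Z_j+\Delta_j,\qquad Z_{j+1}^-=\widetilde Z_j+h\,b_j(\widetilde Z_j),\tag{15}$$
where $x\mapsto x+hb_j(x)$ is an optimal map from the law of $\widetilde Z_j$ to $\nu_{j+1}^-$. This map exists by (F2), since $\widetilde Z_j$ contains the independent term $\varepsilon N_j$. By construction, $Z_j$ has law $\nu_j$.

**Lemma 3.** *As $h\to0$, uniformly in $M$,*
$$h\sum_{j<n}\mathrm E|b_j(\widetilde Z_j)|^2\le\mathcal E+o(1).$$

**Proof.** The claim depends only on the law of $(\Delta_j)$. We may thus take $\Delta_j=\int_{t_j}^{t_{j+1}}\xi_t\,dt$, with $U$ independent of $Z_0^-$ and of the $N_j$.

Fix $j$, and put $Z_t=Z_j+\int_{t_j}^t\xi_u\,du$ for $t\in[t_j,t_{j+1}]$. The pair $(Z_j,U_{t_j})$ has finite entropy because of the term $\varepsilon N_j$, so Lemma 2 applies. We denote by $D$ the function it provides on each interval $(t_j,t_{j+1}]$. Set
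$$\Psi_j(t)=\mathrm E V_j(Z_t)+\mathrm{Ent}(U_t)-\mathrm{Ent}(Z_t,U_t)=I(Z_t;U_t)+\mathrm{KL}(\mathrm{Law}(Z_t)\,|\,\nu_j).$$

We first bound $\Psi_j$. The vector $N_j$ is independent of $(Z_j^-,\xi)$. By the convexity of relative entropy and (10),
$$\mathrm{KL}(\mathrm{Law}(Z_t)\,|\,\nu_j)\le\frac{\mathrm E|Z_t-Z_j|^2}{2\varepsilon^2}\le\eta .$$
Since $\alpha\le1-H$, it follows from (12) that
$$\alpha\Psi_j(t)\le\tfrac12D(t)+\alpha\eta.\tag{16}$$

We next bound its derivative. By (10) and (14),
$$\|\nabla V_j(Z_t)\|_2^2\le2J(\nu_j)+C\delta^{-4}h^{2H}\le\Lambda_j:=2J(\mu_{t_j})+Ch^H .$$
Conditioning on $Z_t$ and using (12), we obtain
$$\frac d{dt}\mathrm EV_j(Z_t)=\mathrm E[\nabla V_j(Z_t)\cdot\xi_t]\le t^{H-1}\sqrt{\kappa\Lambda_jD(t)}\le\frac{D(t)}{4t}+\kappa\Lambda_jt^{2H-1}.$$
The entropy of $U_t$ is constant. Combining the last bound with (11) and (16) gives
$$\frac d{dt}\big(t^\alpha\Psi_j(t)\big)\le-\tfrac14t^{\alpha-1}D(t)+\alpha\eta t^{\alpha-1}+\kappa\Lambda_jt^{2H-1+\alpha}.\tag{17}$$
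Moreover, $\limsup_{t\downarrow t_j}\Psi_j(t)\le\Psi_j(t_j)$ by (11).

At time $t_{j+1}$, the vector $Z_{j+1}$ is a function of $\widetilde Z_j$ and of the independent vector $N_{j+1}$, and its law is $\nu_{j+1}$. By the data processing inequality, whatever the map $b_j$ is,
$$\Psi_{j+1}(t_{j+1})=I(Z_{j+1};U_{t_{j+1}})\le I(\widetilde Z_j;U_{t_{j+1}})\le\Psi_j(t_{j+1}).$$
Also $\Psi_0(t_0)=0$ and $\Psi_j\ge0$. We now integrate (17) and sum over $j$. Using (13), together with $t_{j+1}\le2t_j$ and $2H-1+\alpha\le1$, we arrive at
$$\int_{t_0}^{t_n}t^{\alpha-1}D(t)\,dt\le16\kappa\mathcal J+o(1).\tag{18}$$

On $[t_j,t_{j+1}]$, the law of $Z_t$ solves the continuity equation with velocity $\mathrm E[\xi_t|Z_t=x]$. By (F1), (12) and $\alpha\le2H-1$,
$$\frac1h\mathcal W_2^2\big(\mathrm{Law}(\widetilde Z_j),\nu_j\big)\le\kappa T^{2H-1-\alpha}\int_{t_j}^{t_{j+1}}t^{\alpha-1}D(t)\,dt.\tag{19}$$
The measures $\nu_j$ and $\nu_{j+1}^-$ are the convolutions of $\mu_{t_j}$ and $\mu_{t_{j+1}}$ with one and the same probability measure. Hence, by (F1),
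$$\frac1h\sum_{j<n}\mathcal W_2^2(\nu_j,\nu_{j+1}^-)\le\frac1h\sum_{j<n}\mathcal W_2^2(\mu_{t_j},\mu_{t_{j+1}})\le\mathcal A.\tag{20}$$
Finally, $h^2\mathrm E|b_j(\widetilde Z_j)|^2=\mathcal W_2^2(\mathrm{Law}(\widetilde Z_j),\nu_{j+1}^-)$. The lemma follows from the triangle inequality and (18)–(20). □

### 4.3. Proof of Theorem 2, point (2)

**Driving the scheme by $B$.** Let $W$ be a Brownian motion independent of $Z_0^-$ and of the $N_j$, and define $B$ by (4). Let $\Gamma$ be the covariance matrix of one coordinate of $(B_{t_{j+1}}-B_{t_j})_{j<n}$. It is positive definite by (5).

For fixed $h$, the covariance matrix $\Gamma_M$ of one coordinate of $(\Delta_j)_{j<n}$ converges to $\Gamma$ as $M\to\infty$. The lower triangular Cholesky factors $\mathsf L_M$ therefore converge to the factor $\mathsf L$ of $\Gamma$. We realize $(\Delta_j)$ by applying $\mathsf L_M\mathsf L^{-1}$ to the increments of $B$, coordinate by coordinate. Then $\Delta_j$ depends only on $(W_u)_{u\le t_{j+1}}$. We choose $M=M(h)$ so large that
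$$\sum_{j<n}\|\Delta_j-(B_{t_{j+1}}-B_{t_j})\|_2\le h.\tag{21}$$

Let $\mathscr G_t$ be generated by $Z_0$, by $(W_u)_{u\le t}$ and by the $N_j$ with $j\ge1$ and $t_j\le t$. Then $W$ is a $(\mathscr G_t)$-Brownian motion. For $t\in[t_{j+1},t_{j+2})\cap[0,T]$, set
$$X^h_t=\widetilde Z_j,\qquad a^h_t=b_j(\widetilde Z_j).$$
For $t<t_1$, set $X_t^h=Z_0$ and $a_t^h=0$. These processes are $(\mathscr G_t)$-adapted, and $a^h_t$ is a deterministic function of $X^h_t$. Put $A^h_t=\int_0^ta^h_u\,du$. By Lemma 3,
$$\mathrm E\int_0^T|a_t^h|^2dt\le\mathcal E+o(1).\tag{22}$$
For $i\le j<n$, (15) gives
$$\widetilde Z_j=Z_i+\sum_{l=i}^j\Delta_l+h\sum_{l=i}^{j-1}b_l(\widetilde Z_l)+\varepsilon\sum_{l=i+1}^jN_l.\tag{23}$$
Take $i=0$, and recall that $n\varepsilon^2\to0$. With (21) and (22), we find
$$\sup_{t\le T}\|X^h_t-\widehat X^h_t\|_2\to0,\qquad\text{where }\widehat X^h=Z_0+A^h+B.\tag{24}$$
By (F1), the curve $(\mu_t)$ is continuous for $\mathcal W_2$. Since $Z_j$ has law $\nu_j$, the law of $X^h_t$ converges to $\mu_t$ for every $t$.

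**The limit.** By (22), the laws of $(Z_0,A^h,W,B)$ are tight for the uniform topology. Along a sequence $h\to0$, they converge to the law of some $(X_0,A,W,B)$. The process $A$ is absolutely continuous, and $\mathrm E\int_0^T|\dot A_t|^2dt\le\mathcal E$ by lower semicontinuity.

Let $(\mathscr F_t)$ be the completed filtration generated by $(X_0,A,W)$. The independence of the future increments of $W$ from the past is preserved in the limit, so $W$ is an $(\mathscr F_t)$-Brownian motion. The joint law of $(W,B)$ does not depend on $h$, so (4) still holds. By (24), the process $X=X_0+A+B$ has marginals $\mu_t$.

Let $b(t,X_t)$ be the conditional expectation of $\dot A_t$ given $(t,X_t)$ under $dt\otimes\mathrm P$. Then $\mathrm E\int_0^T|b(t,X_t)|^2dt\le\mathcal E$. It remains to prove that $\dot A_t=b(t,X_t)$. For this we need more than weak convergence.

Fix $0\le s<s'<T$. Consider a continuous function, with values in $[0,1]$, of the initial point and of the paths of $A$ and $W$ up to time $s$. Let $\Phi^h$ and $\Phi$ be its values for the scheme and for the limit, and define
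$$\rho^h_t(dx)=\mathrm E[\Phi^h;X^h_t\in dx],\qquad\rho_t(dx)=\mathrm E[\Phi;X_t\in dx].$$
We write $\|\cdot\|_{\rm TV}$ for the total variation norm, which is the $L^1$ norm for densities.

**Lemma 4.** *Along the chosen sequence, $\int_{s'}^T\|\rho^h_t-\rho_t\|_{\rm TV}\,dt\to0$.*

**Proof.** We use the elementary bound
$$\|g_u-g_{u'}\|_{\rm TV}\le C(u'-u)/u,\qquad0<u\le u'.\tag{25}$$
Fix $a\in(1,1/H)$. Let $\ell\ge h^H$ be small enough that $8\ell^a\le s'-s$. Since $\ell^a\ge h$, there is a multiple $r$ of $h$ with $\ell^a\le r\le2\ell^a$.

For $t\in[s',T]$, let $j$ be the index such that $X_t^h=\widetilde Z_j$, and define $i$ by $t_i=t_{j+1}-r$. Then $i\ge0$ and $t_i>s$. By (21) and (23),
$$\widetilde Z_j=Z_i+B_{t_{j+1}}-B_{t_i}+\varepsilon\sum_{l=i+1}^jN_l+R_t,\qquad\mathrm E|R_t|\le h+h\sum_{l=i}^{j-1}\mathrm E|b_l(\widetilde Z_l)|.$$
Lemma 3 gives $\int_{s'}^T\mathrm E|R_t|\,dt\le Cr$. By (5), $\widetilde Z_j-R_t$ is the sum of a $\mathscr G_{t_i}$-measurable vector and of a vector that is independent of $\mathscr G_{t_i}$ and has density $g_u$, with $u\ge cr^{2H}$.

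Let $f$ be a Borel function with $|f|\le1$, and put $f_\ell=f*(g_{\ell^2}-g_{4\ell^2})$. Then $|\nabla f_\ell|\le C/\ell$, and $|g_u*f_\ell|\le C\ell^2/u$ by (25). Since $\Phi^h$ is $\mathscr G_{t_i}$-measurable,
$$|\mathrm E[\Phi^hf_\ell(X^h_t)]|\le C\ell^{-1}\mathrm E|R_t|+C\ell^2r^{-2H}.$$
Take the supremum over $f$ and integrate in $t$. With $\omega=\min(a-1,\,2-2aH)>0$, we obtain
$$\int_{s'}^T\|\rho^h_t*(g_{\ell^2}-g_{4\ell^2})\|_{\rm TV}\,dt\le C\ell^{\omega}.\tag{26}$$

For smaller scales, we use $\widetilde Z_j=(Z_j^-+\Delta_j)+\varepsilon N_j$, where $N_j$ is independent of $(Z_j^-,\Delta_j,\Phi^h)$. By (25), for $\ell\le2h^H$,
$$\|\rho^h_t-\rho^h_t*g_{\ell^2}\|_{\rm TV}\le C\ell^2/\varepsilon^2\le C\eta.\tag{27}$$
Summing (26) over dyadic scales and adding (27), we get, for each fixed small $\ell$,
$$\limsup_{h\to0}\int_{s'}^T\|\rho_t^h-\rho^h_t*g_{\ell^2}\|_{\rm TV}\,dt\le C\ell^\omega .$$

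For fixed $t$, the measures $\rho^h_t$ converge weakly to $\rho_t$. By Scheffé's lemma, $\rho_t^h*g_{\ell^2}\to\rho_t*g_{\ell^2}$ in total variation. Finally, $\rho_t\le\mu_t$, and $\mu_t$ has a density for almost every $t$ because $\mathcal J<\infty$. For such $t$, we have $\rho_t*g_{\ell^2}\to\rho_t$ in total variation as $\ell\to0$. We conclude by dominated convergence. □

**Identification of the drift.** Let $\mu^h_t$ be the law of $X^h_t$. Lemma 4 with $\Phi=1$ shows that $\int_{s'}^T\|\mu_t^h-\mu_t\|_{\rm TV}\,dt\to0$.

Return to a general $\Phi$. Let $\phi^h(t,\cdot)=d\rho^h_t/d\mu_t^h$ and $\phi(t,\cdot)=d\rho_t/d\mu_t$, both with values in $[0,1]$. Given $\theta>0$, choose a Lipschitz function $\psi:[s',T]\times\mathbb R^d\to[0,1]$ such that
$$\int_{s'}^T\!\!\int|\phi-\psi|\,d\mu_t\,dt\le\theta .$$
Fix $s''\in[s',T]$. Since $a^h_t$ is a function of $X^h_t$, we may replace $\Phi^h$ by $\phi^h(t,X^h_t)$ in the expectation below. The Cauchy–Schwarz inequality, (22) and Lemma 4 give
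$$\Big|\mathrm E\int_{s'}^{s''}\big(\Phi^h-\psi(t,X_t^h)\big)a^h_t\,dt\Big|^2\le(\mathcal E+o(1))\int_{s'}^T\|\rho^h_t-\psi\mu^h_t\|_{\rm TV}\,dt\le\mathcal E\theta+o(1).$$

We pass to the limit on the left. By (22) and (24), $X^h$ may be replaced by $\widehat X^h$. We have $\|\widehat X^h_t-\widehat X^h_u\|_2\le C|t-u|^{1/2}$. Hence the integral against $dA^h$ is approximated in $L^1$ by its Riemann sums, uniformly in $h$, and the same holds for the limit process. These sums are continuous functions of $(Z_0,A^h,W,B)$ and are bounded in $L^2$, so their expectations converge. Therefore
$$\Big|\mathrm E\int_{s'}^{s''}\big(\Phi-\psi(t,X_t)\big)\dot A_t\,dt\Big|\le\sqrt{\mathcal E\theta}.$$

The same bound holds with $b(t,X_t)$ in place of $\dot A_t$, as one sees by conditioning on $X_t$. By the definition of $b$, the terms containing $\psi$ are equal in the two expressions. Consequently,
$$\Big|\mathrm E\Big[\Phi\int_{s'}^{s''}\big(\dot A_t-b(t,X_t)\big)\,dt\Big]\Big|\le2\sqrt{\mathcal E\theta}.$$
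Let $\theta\to0$, and then $s'\downarrow s$. As $\Phi$ is arbitrary, $A_t-\int_0^tb(u,X_u)\,du$ is an $(\mathscr F_t)$-martingale. It is continuous, has finite variation and starts at $0$, so it vanishes. Thus $X$ is a weak solution of (2), and point (2) is proved. □

### 4.4. Proof of Theorem 2, point (1)

Let $\mu_t$ be the law of $Y_t$. Under (A), this curve is weakly continuous and has finite second moments. By Theorem 1, it solves a continuity equation with $\mathcal A<\infty$, and
$$\mathcal J\le C\int_0^Tt^{\alpha-1}dt<\infty .$$
Point (2) applies and provides $b$ and $X$. □
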